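\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Div}{\operatorname{div}}

\title[Nonsmoothable special Lagrangian cones]{Semisimple symmetry and\\
nonsmoothable special Lagrangian cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Haskins and Pacini that the singular
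special Lagrangian cones over $\SU(k)$, $\SU(k)/\SO(k)$ and $\SU(2k)/\Sp(k)$
have no asymptotically conical special Lagrangian smoothing of rate
$\lambda\le 0$. The proof rests on a pointwise inequality for moment maps and
one use of the divergence theorem. It needs neither a Liouville theorem for
harmonic functions nor a classification of invariant submanifolds.

The same argument applies to every nonplanar special Lagrangian cone whose link
is an orbit of a compact connected semisimple group, and it also excludes small
positive rates.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Special Lagrangian (SL) submanifolds are the submanifolds of a Calabi--Yau
manifold calibrated by the real part of its holomorphic volume form \cite{HL}.
Families of them can degenerate, and the best understood limits have isolated
singular points modelled on SL cones in $\C^n$. Joyce's gluing theory
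\cite{J5} seeks to reverse such a degeneration. Its local input is an
asymptotically conical SL (ACSL) submanifold of $\C^n$ which approaches the
given cone at a rate $\lambda\le0$. Deciding whether a cone has such a model is
called the \textit{ACSL smoothing problem with decay}.

Haskins and Pacini \cite[Theorem 2.11]{HP} showed that this problem has no
solution for three infinite families of cones, with links $\SU(k)$,
$\SU(k)/\SO(k)$ and $\SU(2k)/\Sp(k)$. The obstruction is not one of cobordism,
since $\SU(k)$ bounds. Their proof combines two earlier results. A theorem of
Haskins \cite[Proposition B.1]{H} shows that a one-ended smoothing inherits the
symmetry group $G$ of the cone. The classification by Castro and Urbano
\cite[\S2]{CU} of the $G$--invariant SL submanifolds, for each of the three
actions, then shows that there is no candidate.

The aim of this paper is to prove the nonsmoothing theorem without either
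result. The argument has two steps.
\begin{enumerate}
\item If $G$ is semisimple, each component of its moment map $\mu$ is a linear
combination of Poisson brackets of components. On a Lagrangian submanifold this
gives $|\mu|^2\le\kappa|z|^2|\nabla\mu|^2$ at every point. On an SL
submanifold $\mu$ is harmonic, and the second derivative test at a single point
shows that $\mu$ vanishes if it is bounded. A smoothing is therefore
$G$--invariant.
\item A large sphere then cuts the smoothing in a single orbit. The flux of the
vector field $iz$ through this orbit is zero, so by symmetry its integrand is
zero. This forces the smoothing to be a cone, and a smooth cone is a plane.
\end{enumerate}
The only result beyond calculus that we use about SL submanifolds is that they
are minimal, and hence real analytic. The argument does not depend on the
particular action of $G$, so it treats all links homogeneous under a semisimple
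group at once (Theorem \ref{T:general}). The theorem of Haskins and Pacini is
the special case stated as Theorem \ref{T:HP}. One cone listed in \cite{HP},
the cone over $\SU(4)/\Sp(2)=S^5$, is a plane and has to be omitted from any
such statement; see Remark \ref{R:plane}. The results of \cite{HP} on immersed
Lagrangian fillings are independent of the nonsmoothing theorem and are not
discussed here.

The paper is organized in the following way. Sections \ref{SS:slg} and
\ref{SS:acsl} fix notation and definitions, and Section \ref{SS:moment} carries
out step (1). Section \ref{SS:homog} carries out step (2), and Section
\ref{SS:examples} applies the result to the three families. Appendix
\ref{A:compare} relates the proof to earlier work.

\section{Special Lagrangian submanifolds and moment maps}\label{S:moment}

\subsection{Special Lagrangian geometry in $\C^n$}\label{SS:slg}
Let $n\ge2$. Write $\langle\,,\rangle$ for the real Euclidean inner product on
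$\C^n$, $J$ for multiplication by $i$, and $\omega(v,w)=\langle Jv,w\rangle$.
A real $n$--dimensional submanifold $L$ is \textit{Lagrangian} if
$\omega|_L=0$. In that case $J$ exchanges its tangent and normal spaces, so
$\omega$ vanishes on the normal spaces too. An oriented Lagrangian submanifold
is \textit{special Lagrangian} if $dz_1\wedge\dots\wedge dz_n$ restricts to its
volume form. SL submanifolds are minimal \cite{HL}, and smooth minimal
submanifolds of Euclidean space are real analytic \cite{M}.

We write $z$ for the position vector and $v=v^\top+v^\perp$ for the splitting
into parts tangent and normal to $L$. The operators $\nabla$, $\Div$ and
$\Delta=\Div\nabla$ are those of the induced metric on $L$.

\begin{lemma}\label{L:div}
Let $L\subset\C^n$ be SL and let $M$ be a complex $n\times n$ matrix. Then
$\Div\,(Mz)^\top=\Real\tr M$. In particular
\begin{equation}\label{E:div}
\Delta|z|^2=2n,\qquad \Div\,(Jz)^\top=0.
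\end{equation}
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be an orthonormal basis of $T_zL$. As $L$ is minimal,
$\Div\,(Mz)^\top=\sum_j\langle Me_j,e_j\rangle$. As $L$ is Lagrangian, the
$e_j$ form a unitary basis of $\C^n$, so this sum is $\Real\tr M$. For
\eqref{E:div} take $M=2I$ and $M=iI$.
\end{proof}

\subsection{SL cones and ACSL smoothings}\label{SS:acsl}
A \textit{regular SL cone} is a set $C=\{r\sigma: r\ge0,\ \sigma\in\Sigma\}$
which is SL away from $0$, where the \textit{link} $\Sigma$ is a compact
$(n-1)$--dimensional submanifold of the unit sphere.

Let $L$ be a nonsingular SL submanifold without boundary which is closed as a
subset of $\C^n$. Following \cite{J1,HP}, $L$ is \textit{ACSL with cone $C$ and
rate $\lambda<2$} if there is a diffeomorphism $\phi$ from
$\Sigma\times(T,\infty)$ onto the complement of a compact subset of $L$ with
\begin{equation}\label{E:ac}
|\phi(\sigma,r)-r\sigma|=O(r^{\lambda-1}),\qquad
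|d(\phi(\sigma,r)-r\sigma)|=O(r^{\lambda-2})
\end{equation}
as $r\to\infty$, the second norm being taken in the cone metric. As usual it is
understood that $\phi$ accounts for all the ends of $L$: the set
$L\setminus\phi(\Sigma\times(t,\infty))$ is compact for $t>T$. We call $L$ an
\textit{ACSL smoothing} of $C$, and a smoothing \textit{with decay} if
$\lambda\le0$.

\subsection{Moment maps of semisimple groups}\label{SS:moment}
For $A\in\mathfrak{su}(n)$ put
\[
\mu_A(z)=\tfrac12\,\omega(Az,z)=\tfrac12\langle JAz,z\rangle .
\]
The matrix $JA$ is Hermitian, so the Euclidean gradient of $\mu_A$ is $JAz$.
On an SL submanifold we therefore have
\begin{equation}\label{E:harm}
\nabla\mu_A=(JAz)^\top=J(Az)^\perp,\qquad \Delta\mu_A=0,
\end{equation}
the second identity being Lemma \ref{L:div} for the traceless matrix $JA$.
Since $\omega(Av,w)=-\omega(v,Aw)$, we also have the Poisson bracket relation
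\begin{equation}\label{E:bracket}
\mu_{[A,B]}(z)=\omega(Az,Bz).
\end{equation}

Now let $G\subset\SU(n)$ be a compact connected semisimple group, with Lie
algebra $\g$. What we need from semisimplicity is that $\g=[\g,\g]$. Fix a
basis $A_1,\dots,A_d$ of $\g$. The \textit{moment map} of $G$ is
$\mu=(\mu_{A_1},\dots,\mu_{A_d})$, and we write
$|\nabla\mu|^2=\sum_a|\nabla\mu_{A_a}|^2$.

\begin{lemma}\label{L:key}
There is a constant $\kappa\ge1$, depending only on $A_1,\dots,A_d$, such that
at every point of every SL submanifold of $\C^n$,
\[
|\mu|^2\le\kappa\,|z|^2\,|\nabla\mu|^2 .
\]
\end{lemma}

\begin{proof}
The form $\omega$ vanishes on pairs of tangent vectors and on pairs of normal
vectors. So \eqref{E:bracket} reads
\[
\mu_{[A,B]}=\omega\big((Az)^\perp,(Bz)^\top\big)
           +\omega\big((Az)^\top,(Bz)^\perp\big),
\]
and \eqref{E:harm} gives
$|\mu_{[A,B]}|\le|Bz|\,|\nabla\mu_A|+|Az|\,|\nabla\mu_B|$. Each
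$\mu_{[A_a,A_b]}$ is thus bounded by a constant times $|z|\,|\nabla\mu|$. Since
$\g=[\g,\g]$, each component of $\mu$ is a fixed linear combination of these
functions.
\end{proof}

Set $\epsilon=1/(2n\kappa)$, so that $0<\epsilon<1$.

\begin{prop}\label{P:invariant}
Let $L$ be a nonsingular SL submanifold without boundary, closed as a subset of
$\C^n$. Suppose that $|\mu|=o(|z|^\epsilon)$ as $|z|\to\infty$ in $L$. Then
$\mu=0$ on $L$, and $G$ preserves $L$.
\end{prop}

\begin{proof}
Put $u=|\mu|^2$ and $w=(1+|z|^2)^\epsilon$. By \eqref{E:harm},
$\Delta u=2|\nabla\mu|^2$. By \eqref{E:div} and the concavity of
$s\mapsto(1+s)^\epsilon$, $\Delta w\le 2n\epsilon(1+|z|^2)^{\epsilon-1}$.
Using Lemma \ref{L:key} and the choice of $\epsilon$ we obtain
\[
\kappa|z|^2\Delta u\ge 2u,\qquad \kappa|z|^2\Delta w\le w .
\]
Suppose $u$ is not identically zero. Since $L$ is closed and $u/w\to0$ at
infinity, $u/w$ attains a maximum $m>0$ at some $p\in L$. Then $u-mw$ attains
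its maximum value $0$ at $p$, so $\Delta u\le m\Delta w$ there. Hence
\[
2u(p)\le\kappa|p|^2\Delta u(p)\le m\kappa|p|^2\Delta w(p)\le m\,w(p)=u(p),
\]
which is impossible because $u(p)>0$.

Thus $\mu=0$ on $L$. By \eqref{E:harm}, the vector fields $Az$ with $A\in\g$
are tangent to $L$. As $L$ is closed their flows preserve it, and these flows
generate $G$.
\end{proof}

\section{Nonsmoothable special Lagrangian singularities}\label{S:nonsmooth}

\subsection{Cones with homogeneous links}\label{SS:homog}

\begin{theorem}\label{T:general}
Let $C\subset\C^n$ be a regular SL cone whose link $\Sigma$ is an orbit of a
compact connected semisimple group $G\subset\SU(n)$, and let $\epsilon>0$ be as
in Section \ref{SS:moment}. If $L$ is an ACSL smoothing of $C$ with rate
$\lambda<\epsilon$, then $C$ is a plane and $L=C$.
\end{theorem}

\begin{proof}
\textit{The group $G$ preserves $L$.} At a nonzero point $z\in C$, both $z$ and
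$Az$ are tangent to $C$ for $A\in\g$. As $C$ is Lagrangian, $\mu$ vanishes on
$C$. Since $\mu$ is quadratic, \eqref{E:ac} gives $|\mu|=O(|z|^\lambda)$ at
infinity on $L$. By Proposition \ref{P:invariant}, $\mu=0$ on $L$ and $L$ is
$G$--invariant.

\smallskip
\textit{For large $R$, the set $\Sigma_R=L\cap\{|z|=R\}$ is a single orbit.}
By \eqref{E:ac}, both $\phi/r$ and $\partial_r\phi$ converge to $\sigma$
uniformly, so $\partial_r|\phi|\to1$. Hence for large $R$ the sphere of radius
$R$ meets $L$ transversally, in the image under $\phi$ of a graph over
$\Sigma$. In particular $\Sigma_R$ is a connected $(n-1)$--manifold. The linear
map $\g\to\C^n$, $A\mapsto Az$, has rank $n-1$ for $z\in\Sigma$, and so has
rank at least $n-1$ for $z$ near $\Sigma$. For large $R$ this applies to every
point of $R^{-1}\Sigma_R$. So $T_z\Sigma_R=\g z$ for all $z\in\Sigma_R$. The
orbits are then open in the connected manifold $\Sigma_R$, and there is only
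one.

\smallskip
\textit{The position vector is tangent to $L$ along $\Sigma_R$.} Let $\nu$ be
the outward unit conormal of the compact domain $L\cap\{|z|\le R\}$, whose
boundary is $\Sigma_R$. By \eqref{E:div} and the divergence theorem,
\begin{equation}\label{E:flux}
\int_{\Sigma_R}\langle Jz,\nu\rangle=0 .
\end{equation}
The integrand is $G$--invariant, hence constant, hence zero. Moreover
$\langle Jz,Az\rangle=-2\mu_A(z)=0$ for $A\in\g$. Therefore $Jz$ is orthogonal
to $T_zL=\R\nu\oplus\g z$. As $L$ is Lagrangian, this says that $z\in T_zL$.

\smallskip
\textit{$L$ is a plane.} Since $\Delta|z|^2>0$, $L$ has no compact component.
It has only one end, so it is connected. The real analytic field $z^\perp$
vanishes for large $|z|$, and so vanishes on all of $L$. The closed set $L$ is
thus invariant under dilations and contains $0$. Each $z\in L$ is the initial
velocity of the curve $t\mapsto tz$ in $L$, so $L\subset T_0L$. Being open and
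closed in $T_0L$, $L$ equals this plane. Finally, each
$\sigma=\lim_{r\to\infty}\phi(\sigma,r)/r$ lies in $L$. So $\Sigma$ is a
compact $(n-1)$--dimensional submanifold of the unit sphere of $L$, and must be
the whole sphere. Hence $C=L$.
\end{proof}

\subsection{Three families of examples}\label{SS:examples}
The following are the cones of \cite[Examples 2.8--2.10]{HP}; see also
\cite{CU,Ch,O}. Each lies in a space of matrices $V\cong\C^n$ with Hermitian
product $\tr XY^*$, and has the form
\[
C=\{t\,(g\cdot Z_0): t\ge0,\ g\in G\}
\]
for a unitary matrix $Z_0\in V$. Throughout, $k\ge3$.

\begin{example}\label{X:1}
$V$ is the space of all complex $k\times k$ matrices, $G=\SU(k)$ acts by
$g\cdot Z=gZ$, and $Z_0=I$. Here $n=k^2$ and the link is $\SU(k)$.
\end{example}

\begin{example}\label{X:2}
$V$ is the space of symmetric complex $k\times k$ matrices, $G=\SU(k)$ acts by
$g\cdot Z=gZg^T$, and $Z_0=I$. Here $n=k(k+1)/2$ and the link is
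$\SU(k)/\SO(k)$.
\end{example}

\begin{example}\label{X:3}
$V$ is the space of skew-symmetric complex $2k\times2k$ matrices, $G=\SU(2k)$
acts by $g\cdot Z=gZg^T$, and
$Z_0=\left(\begin{smallmatrix}0&-I\\ I&0\end{smallmatrix}\right)$. Here
$n=k(2k-1)$ and the link is $\SU(2k)/\Sp(k)$.
\end{example}

In each case $G$ is simple, so its image in $\mathrm{U}(n)$ is a semisimple
subgroup of $\SU(n)$. For completeness we recall why $C$ is SL. For $A\in\g$
and a unitary matrix $Z\in V$, the number $\mu_A(Z)$ is a multiple of
$\tr A=0$. So $\mu$ vanishes on $C$, and $C$ is isotropic by the definition of
$\mu$ and \eqref{E:bracket}. The link has dimension $n-1$, so $C$ is
Lagrangian. Its phase is invariant under $G$ and under dilations, and is
therefore constant. It equals $1$ in suitable unitary coordinates on $V$.

\begin{theorem}[Haskins--Pacini]\label{T:HP}
None of the cones in Examples \ref{X:1}--\ref{X:3} has an ACSL smoothing with
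rate $\lambda\le0$.
\end{theorem}

\begin{proof}
By Theorem \ref{T:general} it suffices to see that $C$ is not a linear
subspace. Let $D=\diag(-1,-1,1,\dots,1)\in\SU(k)$. In the three examples take
\[
g=D,\qquad g=\diag(i,-i,1,\dots,1),\qquad g=\diag(D,I)
\]
respectively. Then $Z_0+g\cdot Z_0$ equals $I+D$ in the first two, and
$\left(\begin{smallmatrix}0&-(I+D)\\ I+D&0\end{smallmatrix}\right)$ in the
third. This matrix is singular, and is nonzero because $k\ge3$. But every
nonzero element of $C$ is invertible, so $C$ is not closed under addition.
\end{proof}

\begin{remark}\label{R:plane}
In \cite{HP} the third family starts at $k=2$. That cone is not singular.
Indeed $V\cong\Lambda^2\C^4$, and $\SU(4)$ commutes with the conjugate-linear
Hodge star, whose $(-1)$--eigenspace is a real $6$--plane containing $Z_0$. The
link is a compact $5$--manifold in the unit sphere of this plane, so $C$ is the
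plane and is its own smoothing. By Theorem \ref{T:general} it has no other
smoothing with decay. Theorem \ref{T:HP} covers all the remaining cones of
\cite[Theorem 2.11]{HP}.
\end{remark}

Both hypotheses on $G$ in Theorem \ref{T:general} are needed. The link of the
Harvey--Lawson cone in $\C^3$ is an orbit of the abelian group $T^2$, and this
cone has smoothings of rate $0$ \cite[\S10]{J5}. On them $\mu$ is a nonzero
constant, which Lemma \ref{L:key} forbids in the semisimple case. If instead
the link consists of two orbits, then their contributions to \eqref{E:flux} can
cancel. This happens for the two-ended submanifolds asymptotic to
$C\cup e^{i\pi/n}C$ described in \cite[Lemma 2.7]{HP}.

\appendix
\section{Comparison with earlier work}\label{A:compare}

\subsection{Inheritance of symmetry}
The harmonicity of moment maps on SL submanifolds is due to Fu
\cite[Theorem 3.2]{F} and Joyce \cite[Lemma 3.4]{J2}. The idea of using it to
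pass symmetries from a cone to its smoothings is that of Haskins
\cite[Propositions 3.6 and B.1]{H}, and Proposition \ref{P:invariant} is a
variant of his result. Imagi \cite{I} also uses symmetry, to classify the SL
varifolds asymptotic to the Harvey--Lawson cone.

For $\lambda<0$ the moment map decays and the ordinary maximum principle
suffices. At the rate $\lambda=0$ it is only known to be bounded, and to deduce
from harmonicity alone that it is constant requires a Liouville theorem for
one-ended asymptotically conical manifolds. Lemma \ref{L:key} removes this
need. We do not know of an earlier use of \eqref{E:bracket} for this purpose;
the comparison with $w$ that follows it is the classical Phragm\'en--Lindel\"of
device. Haskins' result allows any connected group. Proposition
\ref{P:invariant} needs semisimplicity, but assumes nothing about the number or
the geometry of the ends.

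\subsection{Invariant SL submanifolds}
Castro and Urbano \cite{CU} determine all the SL submanifolds invariant under
the three actions above. In our proof this classification is replaced by
\eqref{E:flux}. That identity is well known: it expresses the vanishing of
Joyce's invariant $Z(L)$ when the link is connected \cite[\S7]{J1}. The point
is that on a single orbit it holds pointwise. No list of orbit types is needed
and no differential equation has to be solved. For the same reason Theorem
\ref{T:general} applies without further work to other homogeneous cones, such
as the cone over $E_6/F_4$ in $\C^{27}$ studied by Ohnita \cite{O}.

\subsection{Rigidity of stable cones}
Li and Sz\'ekelyhidi \cite[Proposition 18]{LS} show that an exact SL current
asymptotic to a stable cone with connected link is a translate of that cone,
and Ye \cite[Corollary 1.6]{Y} extends this to cylinders over such cones. These
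results allow singular competitors and impose no rate. They require exactness
and a spectral condition on the link, which holds for $\SU(3)$,
$\SU(3)/\SO(3)$ and $\SU(6)/\Sp(3)$ \cite{O}. Theorem \ref{T:general} assumes
neither, but says nothing about rates $\lambda\ge\epsilon$.

\end{document}
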